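\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}

\newenvironment{proof}{\noindent {\sc Proof}.}{\hfill $\Box$ \bigskip}
\newenvironment{proofof}[1]{\noindent {\sc Proof of Theorem}~\ref{#1}.}{\hfill $\Box$ \bigskip}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\arc}[2]{\langle #1,#2 \rangle}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\ce}[1]{\lceil #1 \rceil}

\title{On the Isomorphic Factorization Conjecture \\ for Circulant Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that almost all circulant graphs of odd order admit no decomposition into two isomorphic subgraphs. This disproves the conjecture that a circulant graph can be decomposed into $t$ isomorphic subgraphs whenever $t$ divides its number of edges. In the other direction, we show that for circulant graphs of sufficiently large order, the conjecture is true for all $t \ge 17$.

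\medskip
\noindent {\em Keywords:} isomorphic factorization, circulant graph, random Cayley graph, difference method.
\end{abstract}

\section{Introduction}

Given a graph $X$ and a positive integer $t$, can the edges of $X$ be coloured with $t$ colours so that all colour classes look alike? More precisely, the {\em isomorphic factorization problem} asks for a partition of $E(X)$ into the edge sets of $t$ pairwise isomorphic spanning subgraphs. When such a partition exists, $X$ is said to be {\em divisible by $t$}. An obvious necessary condition is that $t$ divides $|E(X)|$.

Harary, Robinson, and Wormald \cite{HarRobWor} proved that this condition is sufficient for complete graphs, and Wang \cite{Wan} and Quinn \cite{Qui} did the same for complete equipartite graphs. It is also sufficient for $r$-regular graphs when $t>r$ \cite{EllWor}. On the other hand, Wormald \cite{Wor} showed by enumeration that for $t \ge 2$ and $r>2t$, almost all labelled $r$-regular graphs are not divisible by $t$.

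Complete graphs and complete equipartite graphs are circulants, and Alspach, Dyer, and Kreher \cite{AlsDyeKre} investigated the following common generalization of the results on these two families.

\begin{conj}\cite{AlsDyeKre}\label{conj:ADK}
Every circulant graph $X$ is divisible by every positive divisor of $|E(X)|$.
\end{conj}

A number of special cases were confirmed in \cite{AlsDyeKre}, and Kreher and Westlund \cite{KreWes} later treated a family of 8-regular circulants with $t=4$. Note that a direct count such as Wormald's says nothing about circulants: there are only $2^{\fl{n/2}}$ of them on the vertex set $\ZZ_n$, far fewer than the $n!$ candidates for an isomorphism between two factors.

Our main result is that Conjecture~\ref{conj:ADK} is false.

\begin{theo}\label{the:two}
As $n$ tends to infinity through the odd integers, the proportion of circulant graphs on $\ZZ_n$ that are divisible by $2$ tends to $0$. Moreover, for every sufficiently large odd $n$, some connected circulant graph of order $n$ has an even number of edges and is not divisible by $2$.
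\end{theo}

We also show that, apart from finitely many graphs, the conjecture can fail only when the number of factors is small.

\begin{theo}\label{the:many}
There is an integer $n_0$ such that every circulant graph $X$ of order at least $n_0$ is divisible by every divisor $t \ge 17$ of $|E(X)|$.
\end{theo}

Since $n_0$ does not depend on $t$, it follows from Theorem~\ref{the:many} and \cite{EllWor} that for each $t \ge \max\{17,n_0\}$, the necessary condition is sufficient for circulant graphs of all orders.

\section{Preliminaries}

Let $S \subseteq \ZZ_n \setminus \{0\}$ satisfy $S=-S$. The {\em circulant graph} with {\em connection set} $S$ has vertex set $\ZZ_n$, with $x$ adjacent to $y$ if and only if $y-x \in S$. The {\em difference} of an edge $xy$ is the integer $d$ such that $1 \le d \le \frac{n}{2}$ and $y-x \equiv \pm d \pmod n$. An edge of difference $\frac n2$ is a {\em diameter}, and all other differences are called {\em full}.

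If $J$ is a graph with vertices in $\ZZ_n$, then $J+x$ denotes its translate by $x$. We say that $J$ is {\em rainbow} if its edges have pairwise distinct full differences. In that case, each edge whose difference occurs in $J$ lies in $J+x$ for exactly one $x \in \ZZ_n$. For $\Gamma \subseteq \ZZ_n$, a set $W$ of vertices is {\em $\Gamma$-separated} if the sets $w+\Gamma$, for $w \in W$, are pairwise disjoint.

We write $X=H \oplus H'$ if $E(X)$ is the disjoint union of $E(H)$ and $E(H')$. Thus $X$ is divisible by 2 if and only if $X=H \oplus \sigma(H)$ for some subgraph $H$ and some permutation $\sigma$ of $V(X)$.

Our constructions rely on two known theorems. The second is a weak form of the K\H{o}v\'{a}ri--S\'{o}s--Tur\'{a}n bound.

\begin{theo}\cite{EllWor}\label{thm:EllWor}
If $X$ is an $r$-regular graph, $t \ge r+1$, and $t$ divides $|E(X)|$, then $X$ is divisible by $t$.
\end{theo}

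\begin{theo}\cite{KovSosTur}\label{thm:KST}
Let $q$ be a positive integer and $\gamma>0$. If $n$ is sufficiently large, then every graph with $n$ vertices and at least $\gamma n^2$ edges contains a copy of $K_{q,q}$.
\end{theo}

\section{Results}

We begin with the constructions for Theorem~\ref{the:many}. Each factor will be a vertex-disjoint union of a translate of a fixed (possibly empty) starter graph, some copies of $K_{m,m}$, and some isolated edges. Disjoint unions of complete bipartite graphs have previously been used to obtain isomorphic subgraphs of dense graphs; see \cite{KatLet}.

\begin{lemma}\label{lem:rainbow}
Let $m$ and $g$ be positive integers, let $\gamma>0$, and let $n$ be sufficiently large in terms of $m$, $g$, and $\gamma$. If $\Gamma \subseteq \ZZ_n$ and $1 \le |\Gamma| \le g$, then every graph on $\ZZ_n$ with at least $\gamma n^2$ edges and no diameters contains a rainbow copy of $K_{m,m}$ whose vertex set is $\Gamma$-separated.
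\end{lemma}

\begin{proof}
By Theorem~\ref{thm:KST}, the graph contains a copy of $K_{q,q}$ with $q=2mg^2+2m^3+2m^2+1$. We select, one at a time, $m$ vertices from its first part and then $m$ from its second part. At each step, keeping the selected vertices distinct and $\Gamma$-separated excludes at most $2mg^2$ candidates. A new vertex $y$ of the second part creates a repeated difference only if $y-x=\pm(y'-x')$ or $2y=x+x'$, where $x,x'$ are selected vertices of the first part and $y'$ is a selected vertex of the second. This excludes at most $2m^3+2m^2$ further candidates, so the selection can be completed.
\end{proof}

The next two lemmas share some notation. Given $t \le n$, put
$$\kappa=\frac nt, \qquad k=\fl{\kappa}, \qquad a_j=\fl{j\kappa} \quad \mbox{for } j \in \ZZ,$$
and for $0 \le \varphi<1$, let
$$I_j(\varphi)=\{ x \in \ZZ: \fl{j\kappa+\varphi} \le x < \fl{(j+1)\kappa+\varphi} \}.$$
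Modulo $n$, both $a_j$ and $I_j(\varphi)$ depend only on $j$ modulo $t$, and the sets $I_j(\varphi)$ for $j \in \ZZ_t$ partition $\ZZ_n$. Each of them has $k$ or $k+1$ elements, and
\begin{equation}\label{eq:interval}
a_j+\{1,\ldots,k-1\} \; \subseteq \; I_j(\varphi) \; \subseteq \; a_j+\{0,\ldots,k+1\}.
\end{equation}
Hermite's identity $\sum_{h=0}^{N-1} \fl{z+h/N}=\fl{Nz}$ gives
\begin{equation}\label{eq:hermite}
\sum_{h=0}^{N-1} |I_j(h/N)| = \fl{(j+1)N\kappa}-\fl{jN\kappa}.
\end{equation}
Our set of colours will be $\ZZ_t$.

\begin{lemma}\label{lem:large}
Let $c>0$, and let $n$ be sufficiently large in terms of $c$. Then every circulant graph $X$ of order $n$ is divisible by every divisor $t \ge cn$ of $|E(X)|$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:EllWor}, we may assume that $X$ has degree at least $t$. Hence $1 \le k \le 1/c$. Let $m=\ce{100/c}$ and $\Gamma=\{0,\ldots,k+1\}$, so that $|\Gamma| \le 3/c$.

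We successively choose vertex-disjoint rainbow copies of $K_{m,m}$ in $X$, called {\em blocks}, so that no difference is used twice and the set $W$ of all their vertices is $\Gamma$-separated. There are never more than $n/(2m^2)$ blocks, so $|W| \le n/m$. Hence at most $(2k+3)n/m \le n/20$ vertices $v$ are such that $v+\Gamma$ meets $W+\Gamma$, and at least $0.9n$ edges of each full difference avoid these vertices. By Lemma~\ref{lem:rainbow}, we can therefore continue until fewer than $cn/100$ full differences of $X$ are unused.

Since $X$ has at least $\frac{t-1}{2}$ full differences, we obtain at least two blocks. Discard one of them, denote the rest by $J_0,\ldots,J_{N-1}$, and update $W$ accordingly. The edges of $X$ whose differences are now unused, including any diameters, form an $r$-regular spanning subgraph with
$$2m^2 \le r \le \frac{cn}{50}+2m^2+1.$$

Give colour $j$ to the translates $J_h+x$ with $0 \le h<N$ and $x \in I_j(h/N)$. These translates are pairwise vertex-disjoint by (\ref{eq:interval}), as $W$ is $\Gamma$-separated. By (\ref{eq:hermite}), there are $\fl{N\kappa}$ or $\fl{N\kappa}+1$ of them; in the latter case, we uncolour one translate of $J_0$. Each colour class now consists of $\fl{N\kappa}$ disjoint copies of $K_{m,m}$. Let $U_j$ be the set of vertices covered by colour $j$. Then $|U_j| \le |W||\Gamma| \le 0.03n$. Moreover, each vertex lies in $|W|$ translates of blocks altogether, and so in at most $n/m \le t/100$ of the sets $U_j$.

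The graph $Y$ formed by the uncoloured edges has $t\ell$ edges for some positive integer $\ell$. Its maximum degree $\Delta$ is at most $r+2m^2$, whence
$$\Delta \le \frac{t}{20} \qquad \mbox{and} \qquad t\ell \ge \frac{nr}{2} \ge \frac{n\Delta}{4}.$$
Choose pairwise edge-disjoint matchings $M_j$ in $Y$, for $j \in \ZZ_t$, such that $M_j$ avoids $U_j$ and has at most $\ell$ edges, and such that $\sum_j |M_j|$ is as large as possible. It suffices to show that these matchings cover $Y$, for then each has $\ell$ edges, and giving colour $j$ to $M_j$ completes the factorization.

Suppose that an edge $e$ of $Y$ is not covered. Then $|M_j|<\ell$ for some $j$. Call a colour $i$ {\em available} for an edge if that edge has no end in $U_i \cup V(M_i)$. At least $t-t/50-2\Delta \ge 0.88t$ colours $i$ are available for $e$, and by maximality, each of them satisfies $|M_i|=\ell$. On the other hand, colour $j$ is unavailable for at most
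$$(0.03n+2\ell)\Delta \le 0.12t\ell+0.1t\ell<0.88t\ell$$
edges of $Y$. Hence there are a colour $i$ available for $e$ and an edge $f \in M_i$ for which $j$ is available. Moving $f$ to $M_j$ and adding $e$ to $M_i$ contradicts maximality.
\end{proof}

For smaller $t$, most edges will be covered by translates of a starter graph. We confine this graph to two arcs of $\ZZ_n$, and use the remaining vertices for the edges that its translates miss.

\begin{lemma}\label{lem:small}
If $n$ is sufficiently large, then every circulant graph $X$ of order $n$ is divisible by every divisor $t$ of $|E(X)|$ such that $17 \le t \le 10^{-20}n$.
\end{lemma}

\begin{proof}
Let $u=n/1700$, so that $10^{20} \le k \le \kappa \le 100u$. Write $\arc{\alpha}{\beta}$ for the set of residues modulo $n$ of the integers in $[\alpha u,\beta u]$, and define three pairwise disjoint sets
\begin{eqnarray*}
C &=& \arc{0}{630} \cup \arc{850}{1055}, \\
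F &=& \arc{635}{740} \cup \arc{1060}{1590}, \\
D &=& \arc{745}{848} \cup \arc{1595}{1698}.
\end{eqnarray*}
The {\em class} of a full difference $d$ is $p=\ce{d/u} \in \{1,\ldots,850\}$. Put
$$(x_p,y_p)=\left\{ \begin{array}{ll} (0,\,1060) & \mbox{if } p \le 425, \\ (851-p,\,635) & \mbox{if } p>425. \end{array} \right.$$
An edge $\{y,y+d\}$ of $X$, with $d$ of class $p$ and $y \in \arc{y_p}{y_p+1}$, will be called an {\em admissible edge of class $p$}. Each full difference of $X$ has at least $u-1$ admissible edges, and their ends lie in $\arc{635}{636} \cup \arc{1060}{1486}$.

For each $p$, choose an integer $\delta_p$ such that
$$x_pu \le y_pu-a_{\delta_p} \le x_pu+\kappa+1.$$
This is possible because consecutive terms of $(a_j)$ differ by at most $\kappa+1$. If $e$ is an admissible edge of class $p$ and $1 \le x \le k-1$, then the edge $e-a_{\delta_p}+x$ has one end in $\arc{x_p}{x_p+201}$ and the other in $\arc{x_p+p-1}{x_p+p+201}$. Each of these arcs is contained in $\arc{0}{626}$ or $\arc{850}{1052}$. Thus
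\begin{equation}\label{eq:core}
e-a_{\delta_p}+x \subseteq C \qquad \mbox{for } 1 \le x \le k-1.
\end{equation}

\medskip

{\sc Step 1: choosing the pieces.} Let $m=10^6$ and
$$\Gamma=\{0,1,k,k+1,k+2\}, \qquad \Gamma'=\Gamma \cup \{3k,\ldots,3k+4\} \cup \{4k,\ldots,4k+5\}.$$
Call the differences $1,2,k-1,k,k+1,k+2$ {\em special}. The ends of an edge of any other difference form a $\Gamma$-separated set.

A {\em piece} is either a single admissible edge, or a {\em block}, by which we now mean a rainbow copy of $K_{m,m}$ that has a $\Gamma$-separated vertex set and consists of admissible edges of one class. A piece is {\em special} if it is a single edge of a special difference. The {\em footprint} of a piece $J$ is $V(J)+\Gamma'$ if $J$ is special, and $V(J)+\Gamma$ otherwise. Every footprint is contained in $F$. Indeed, that of a special piece lies in $\arc{1060}{1562}$, and for the other pieces it is enough to note that $k+2 \le 101u$.

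We claim that there is a collection of pieces with pairwise disjoint footprints that uses each full difference of $X$ exactly once, and in which the number of blocks is a multiple of $t$.

First choose a piece for each special difference of $X$. There are at most six of these, and each earlier footprint excludes at most $32^2$ admissible edges of a given difference, so this can be done. From now on, call a vertex $v$ {\em forbidden} if $v+\Gamma$ meets the footprint of a chosen piece. As long as the chosen pieces have at most $u/200$ vertices, at most $u/8+1000$ vertices are forbidden, and so each full difference of $X$ has at least $u/2$ admissible edges with no forbidden end.

While some class contains at least $10^{-10}n$ unused differences of $X$, we apply Lemma~\ref{lem:rainbow} to the admissible edges of these differences with no forbidden end, and obtain a new block. When this process ends, we discard fewer than $t$ blocks so that the number remaining is a multiple of $t$. At most $850 \cdot 10^{-10}n+tm^2<10^{-7}n$ full differences of $X$ are now unused, and for each in turn we choose an admissible edge with no forbidden end. At all times, the pieces have at most
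$$\frac nm+2 \cdot 10^{-7}n+12<\frac{u}{200}$$
vertices, so every step is justified and the claim follows.

\medskip

{\sc Step 2: colouring the edges of full differences.} Let there be $N$ blocks and $N'$ single edges in the collection. Label the blocks with the numbers $h/N$ for $0 \le h<N$, and the single edges with the numbers $h/N'$ for $0 \le h<N'$.

Consider a piece $J$ of class $p$ with label $\theta$. Write $\delta=\delta_p$ and $J^*=J-a_\delta$, let $\varphi$ be the fractional part of $\theta-\delta\kappa$, and put
$$Z_i=I_i(\varphi) \setminus (a_i+\{1,\ldots,k-1\}).$$
By (\ref{eq:interval}), the set $Z_i$ consists of one or two elements of $a_i+\{0,k,k+1\}$. Give colour $j$ to the translates $J^*+x$ with
$$x \in a_j+\{1,\ldots,k-1\} \qquad \mbox{or} \qquad x \in Z_{j+\delta},$$
and call those of the second kind {\em loose}. If $J$ is special, we make one change: for each $j$, the translate given by the least element of $Z_{j+\delta}$ receives colour $j-3$ instead of $j$. Doing this for all pieces colours each edge of $X$ other than the diameters exactly once.

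The translates of colour $j$ that are not loose form the graph $H+a_j$, where the starter graph $H$ is the union of the graphs $J^*+x$ over all pieces $J$ and all $1 \le x \le k-1$. By (\ref{eq:core}), we have $V(H) \subseteq C$.

Next, we locate the loose translates of colour $j$. Since $a_{j+\delta}-a_j-a_\delta \in \{0,1\}$, a translate $J^*+x$ with $x \in Z_{j+\delta}$ has the form $J+a_j+z$ with $z \in \Gamma$. If $J$ is not special, then two such translates are disjoint because $V(J)$ is $\Gamma$-separated. If $J$ is special, then colour $j$ has at most one translate of this form, together with one coming from $Z_{j+\delta+3}$. As $3k \le a_{j+\delta+3}-a_j-a_\delta \le 3k+4$, the latter has the form $J+a_j+z$ with $z \in \Gamma' \setminus \Gamma$. These two translates are again disjoint, since the difference of $J$ is at most $k+2$.

In all cases, the loose translates of colour $j$ arising from $J$ lie in the footprint of $J$ shifted by $a_j$. Therefore all loose translates of colour $j$ are pairwise vertex-disjoint and lie in $F+a_j$.

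Since $\delta\kappa+\varphi-\theta$ is an integer, the piece $J$ contributes $|Z_{j+\delta}|=|I_j(\theta)|-(k-1)$ loose translates to colour $j$; the change made for special pieces does not affect this number. Now $N\kappa$ is an integer, so (\ref{eq:hermite}) shows that colour $j$ has exactly $N\kappa-N(k-1)$ loose copies of $K_{m,m}$, and exactly
\begin{equation}\label{eq:singles}
\fl{(j+1)N'\kappa}-\fl{jN'\kappa}-N'(k-1)
\end{equation}
loose single edges.

If $X$ has no diameters, then $|E(X)|=n(Nm^2+N')$. Hence $N'\kappa$ is an integer, the number (\ref{eq:singles}) does not depend on $j$, and the $t$ colour classes are isomorphic.

\medskip

{\sc Step 3: colouring the diameters.} Suppose that $X$ contains the diameters. Then $|E(X)|=n(Nm^2+N'+\frac12)$, so $q=N'\kappa+\frac{\kappa}{2}$ is an integer. For $0 \le i<\frac n2$, let $v_i=2i+1$ if $4 \mid n$ and $i \ge \frac n4$, and let $v_i=2i$ otherwise. The numbers $v_i$ are distinct modulo $\frac n2$. Hence, with $w=\ce{745u}$, the diameters are precisely the edges
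$$e_i=\left\{ w+v_i, \; w+v_i+\frac n2 \right\}.$$
For $0 \le j<t$, give colour $j$ to those $e_i$ with $j\kappa \le 2i<(j+1)\kappa$. For such $i$ we have $0 \le v_i-a_j \le \kappa+2$, so $e_i \subseteq D+a_j$. Colour $j$ thus receives a matching of $\ce{(j+1)\kappa/2}-\ce{j\kappa/2}$ diameters, vertex-disjoint from its other edges. Since $\fl{jN'\kappa}+\ce{j\kappa/2}=jq$ for every integer $j$, adding this number to (\ref{eq:singles}) gives $q-N'(k-1)$.

Every colour class is therefore the vertex-disjoint union of a copy of $H$, exactly $N\kappa-N(k-1)$ copies of $K_{m,m}$, and exactly $q-N'(k-1)$ single edges.
\end{proof}

\begin{proofof}{the:many}
Apply Lemma~\ref{lem:small} if $t \le 10^{-20}n$, and Lemma~\ref{lem:large} with $c=10^{-20}$ otherwise.
\end{proofof}

The rest of this section concerns two factors, and $n$ will be odd and sufficiently large. We shall show that in a typical circulant, an isomorphism between the two factors must be close to a translation or a reflection, and that both possibilities lead to a parity obstruction.

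Let $S$ be a connection set. A triple $(z_0,z_1,z_2) \in \ZZ_n^3$ is called {\em skew} if $z_0 \notin \{0,\pm z_1,\pm z_2\}$, and {\em lonely} if $z_0 \in S$ and $z_1,z_2 \notin S$. A subset of $\ZZ_n^3$ is {\em scattered} if any two of its members differ in all three coordinates. Consider the following properties of $S$.
\begin{description}
\item[(P1)] $|S| \ge n/3$.
\item[(P2)] If $A,B \subseteq \ZZ_n^3$ are scattered, $|A|=|B| \ge \sqrt n$, and $y-x$ is skew for at least $|A||B|/300$ pairs $(x,y) \in A \times B$, then $y-x$ is lonely for some $(x,y) \in A \times B$.
\item[(P3)] For all non-zero $\alpha,\beta \in \ZZ_n$, every arithmetic progression in $\ZZ_n$ with at least $n^{1/4}$ distinct terms contains a term $s$ such that $(s,s+\alpha,s+\beta)$ is lonely.
\end{description}
To establish (P2), we pass to small subsets with many distinct differences before taking a union bound. This device is familiar from the study of cliques in random Cayley graphs; see Alon and Orlitsky \cite{AloOrl}.

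\begin{lemma}\label{lem:random}
As $n \to \infty$ through the odd integers, the proportion of connection sets in $\ZZ_n$ that satisfy {\rm (P1)--(P3)} tends to $1$.
\end{lemma}

\begin{proof}
Put each of the $\frac{n-1}{2}$ pairs $\{s,-s\}$ into $S$ independently with probability $\frac12$. Then (P1) holds with probability $1-o(1)$ by the law of large numbers.

A skew triple is lonely with probability at least $\frac18$. Call triples $z,z'$ {\em related} if $z_a=\pm z'_b$ for some $a,b \in \{0,1,2\}$. For pairwise unrelated triples, the events of being lonely are mutually independent. Hence the probability that none of $q$ pairwise unrelated skew triples is lonely is at most $(7/8)^q$.

Let $g=\ce{\log^2 n}$. Call a sequence $x^1,\ldots,x^g,y^1,\ldots,y^g$ of triples {\em generic} if the $g^2$ triples $y^j-x^i$ are pairwise unrelated and at least $g^2/600$ of them are skew. With probability at least
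$$1-n^{6g}(7/8)^{g^2/600}=1-o(1),$$
every generic sequence has a lonely triple $y^j-x^i$. To deduce (P2), it remains to show that any $A$ and $B$ satisfying its hypotheses admit a generic sequence with all $x^i \in A$ and all $y^j \in B$.

Choose the $x^i$ from $A$ and the $y^j$ from $B$ uniformly and independently. For $(i,j) \ne (i',j')$, an equation
$$y^j_a-x^i_a=\pm \left( y^{j'}_b-x^{i'}_b \right)$$
with a given sign holds with probability at most $1/\sqrt n$. Indeed, if $i \ne i'$ and all terms except $x^i$ are fixed, then at most one choice of $x^i$ satisfies the equation, because $A$ is scattered; the case $j \ne j'$ is analogous. Thus two of the $g^2$ triples are related with probability at most $18g^4/\sqrt n=o(1)$. The proportion of these triples that are skew has mean at least $\frac{1}{300}$ and never exceeds 1, so it is at least $\frac{1}{600}$ with probability at least $\frac{1}{600}$. The required generic sequence therefore exists.

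For (P3), fix $\alpha$, $\beta$, and the progression; there are at most $n^5$ choices. Since $n$ is odd, the triple $(s,s+\alpha,s+\beta)$ is skew for all but at most three values of $s$. Each triple of this form is related to at most 18 triples of this form, itself included. Hence the progression yields at least $(n^{1/4}-3)/18$ pairwise unrelated skew triples, and (P3) fails with probability at most $n^5(7/8)^{(n^{1/4}-3)/18}=o(1)$.
\end{proof}

A permutation $\sigma$ of $V(X)$ acts on the unordered pairs of vertices. A {\em run of length $j+1$} is a sequence $e,\sigma(e),\ldots,\sigma^j(e)$ of edges of $X$ such that neither $\sigma^{-1}(e)$ nor $\sigma^{j+1}(e)$ is an edge of $X$. The next lemma is the usual alternation argument for self-complementary graphs.

\begin{lemma}\label{lem:parity}
If $X=H \oplus \sigma(H)$, then every run has even length, and so does every orbit of $\sigma$ on pairs that is contained in $E(X)$.
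\end{lemma}

\begin{proof}
A pair $e$ is an edge of $H$ if and only if $\sigma(e)$ is an edge of $\sigma(H)$. Hence, if $e$ and $\sigma(e)$ are both edges of $X$, then they lie in different factors. For the same reason, the first edge of a run lies in $H$ and the last lies in $\sigma(H)$. Both statements follow.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $X$ be a circulant graph of sufficiently large odd order $n$ whose connection set satisfies {\rm (P2)}, and suppose that $X=H \oplus \sigma(H)$. Then there exist $\varepsilon \in \{1,-1\}$ and $c \in \ZZ_n$ such that $\sigma(x)=\varepsilon x+c$ for at least $0.9n$ vertices $x$.
\end{lemma}

\begin{proof}
For a permutation $\pi$ of $\ZZ_n$, call the sets $\{x: \pi(x)=\varepsilon x+c\}$, for $c \in \ZZ_n$, the {\em cells of $\pi$ of sign $\varepsilon$}. Each vertex lies in one cell of each sign, and since $n$ is odd, two cells of opposite signs share at most one vertex. Suppose that every cell of $\sigma$ has fewer than $0.9n$ vertices. The same is then true of $\sigma^{-1}$, whose cells are the images under $\sigma$ of the cells of $\sigma$.

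Call a cell of $\sigma$ {\em large} if it has at least $n^{2/3}$ vertices. There are at most $n^{1/3}$ large cells of each sign, so at most $n^{2/3}$ vertices lie in two large cells. Form a partition of $\ZZ_n$ by assigning each vertex that lies in a large cell to one such cell, and making every other vertex a singleton. Among the ordered pairs of vertices from different parts, at most $2n^{5/3}$ lie in a common large cell, and at most $2n^{5/3}$ in a common cell that is not large.

All parts have fewer than $0.9n$ vertices, so some union $P$ of parts satisfies $0.1n \le |P| \le 0.9n$. (Take a single part with at least $0.1n$ vertices if there is one, and otherwise add parts until this size is reached.) Say that $P$ {\em splits} a pair if it contains exactly one of its vertices. Then at most $4n^{5/3}$ ordered pairs split by $P$ lie in a common cell of $\sigma$. Let $Q$ be a set obtained in the same way from $\sigma^{-1}$.

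Replacing $P$ or $Q$ by its complement if necessary, we may assume that $|P \cap Q| \ge n/4$. If at least $n/20$ vertices lie outside $P \cup Q$, then at least $n^2/40$ ordered pairs are split by both sets. Otherwise, $P \setminus Q$ and $Q \setminus P$ each have more than $n/20$ vertices, and at least $n^2/200$ ordered pairs are split by both. In either case, at least
$$\frac{n^2}{200}-8n^{5/3} \ge \frac{n^2}{300}$$
ordered pairs $(x,y)$ lie in no common cell of $\sigma$ or of $\sigma^{-1}$. For each of them, the triple
$$\left( y-x, \; \sigma(y)-\sigma(x), \; \sigma^{-1}(y)-\sigma^{-1}(x) \right)$$
is skew. By (P2) with $A=B=\{(x,\sigma(x),\sigma^{-1}(x)): x \in \ZZ_n\}$, some triple of this form is lonely. The corresponding edge $xy$ is a run of length 1, contrary to Lemma~\ref{lem:parity}.
\end{proof}

Everything is now in place for the disproof of Conjecture~\ref{conj:ADK}.

\bigskip

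\begin{proofof}{the:two}
Let $n$ be odd and sufficiently large, and let $X$ be a circulant graph on $\ZZ_n$ whose connection set $S$ satisfies (P1)--(P3). We show that $X$ is connected and not divisible by 2. The theorem then follows from Lemma~\ref{lem:random}, since the number of edges, $n|S|/2$, is even for exactly half of all connection sets.

First, any two sets $U,U'$ of $\ce{\sqrt n}$ vertices, not necessarily distinct, are joined by an edge. To see this, apply (P2) to $A=\{(x,x,x): x \in U\}$ and $B=\{(y,y+1,y+1): y \in U'\}$, noting that $(s,s+1,s+1)$ is skew for all but two values of $s$. It follows that every independent set of $X$ has fewer than $\sqrt n$ vertices. It also follows that $X$ is connected, because the components of a disconnected circulant can be divided into two groups with at least $n/3$ vertices each.

Suppose that $X=H \oplus \sigma(H)$. Take $\varepsilon$ and $c$ from Lemma~\ref{lem:rigid}, and let
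$$T=\{x \in \ZZ_n: \sigma(x)=\varepsilon x+c\},$$
so that $|T| \ge 0.9n$.

If $\varepsilon=-1$, observe that $x \mapsto c-2x$ is a bijection. By (P1), at least $n/3$ vertices $x$ are adjacent to $c-x$, while at most $0.2n$ vertices $x$ have $x \notin T$ or $c-x \notin T$. Thus $\sigma$ interchanges the ends of some edge. This edge is an orbit of length 1, contrary to Lemma~\ref{lem:parity}.

Hence $\varepsilon=1$. Consider the digraph on $\ZZ_n$ with an arc from $x$ to $x+c$ for each $x \in T$. Its components are directed paths and directed cycles (loops if $c=0$). If $x$ and $y$ both lie on cycles, then $\sigma^i(\{x,y\})=\{x+ic,y+ic\}$ for all $i$. The orbit of this pair thus consists of its translates and has length dividing $n$, so $x$ and $y$ are not adjacent by Lemma~\ref{lem:parity}. Therefore fewer than $\sqrt n$ vertices lie on cycles, and the paths contain at least $0.8n$ arcs.

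From now on, we consider only paths with at least one arc. For the initial vertex $a$ and the terminal vertex $b$ of such a path, put
$$\alpha_a=a-c-\sigma^{-1}(a) \qquad \mbox{and} \qquad \beta_b=\sigma(b)-b-c.$$
Both are non-zero, since $a-c \notin T$ and $b \notin T$.

\medskip

{\sc Case 1: some path has $\lambda \ge n^{1/3}$ arcs.} Let its vertices be $a,a+c,\ldots,a+\lambda c=b$. The elements $(\lambda-j)c$, for even $j$ with $0 \le j<\lambda$, form an arithmetic progression with at least $\lambda/2 \ge n^{1/4}$ distinct terms. By (P3), one of them, $s=(\lambda-j)c$, is such that $(s,s+\alpha_a,s+\beta_b)$ is lonely. Let $e=\{a,a+s\}$. For $0 \le i \le j$, the pair $\sigma^i(e)=e+ic$ is an edge of $X$. However, the vertices of the pairs
$$\sigma^{-1}(e)=\{\sigma^{-1}(a), \, a+s-c\} \qquad \mbox{and} \qquad \sigma^{j+1}(e)=\{a+(j+1)c, \, \sigma(b)\}$$
differ by $s+\alpha_a$ and $s+\beta_b$, respectively, so neither pair is an edge. We have found a run of odd length $j+1$, contrary to Lemma~\ref{lem:parity}.

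\medskip

{\sc Case 2: every path has fewer than $n^{1/3}$ arcs.} Then the number $q$ of paths is at least $0.8n^{2/3} \ge \sqrt n$. Let $A$ and $B$ consist of the triples $(x,\sigma(x),\sigma^{-1}(x))$, where $x$ ranges over the initial and the terminal vertices of these paths, respectively. Both sets are scattered and have size $q$. For any initial vertex $a$ and any terminal vertex $b$, we have $\sigma(a)=a+c$ and $\sigma^{-1}(b)=b-c$. The difference of their triples is therefore
$$(s, \; s+\beta_b, \; s+\alpha_a), \qquad \mbox{where } s=b-a \ne 0.$$
This triple is skew unless $2(b-a)+\beta_b=0$ or $2(b-a)+\alpha_a=0$. The first equation has at most one solution $a$ for each $b$, and the second has at most one solution $b$ for each $a$. Thus at least $q^2-2q$ of these triples are skew, and by (P2), one of them is lonely. The corresponding edge $ab$ is a run of length 1, again contrary to Lemma~\ref{lem:parity}.

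\medskip

We conclude that $X$ is not divisible by 2.
\end{proofof}

\section{Conclusion}

We have shown that Conjecture~\ref{conj:ADK} fails for two factors at every large odd order, and that it holds for 17 or more factors with at most finitely many exceptions. The restriction to odd orders in Theorem~\ref{the:two} is necessary. If $n$ and $|E(X)|$ are both even, then all orbits of the translation $x \mapsto x+1$ on $E(X)$ have even length, and colouring each orbit alternately shows that $X$ is divisible by 2. Our counterexamples are obtained probabilistically, and we do not know the smallest one.

For circulants of large order, the values $3 \le t \le 16$ remain undecided. We expect the following.

\begin{conj}\label{conj:new}
Every circulant graph $X$ of sufficiently large order is divisible by every divisor $t \ge 3$ of $|E(X)|$.
\end{conj}

The bound 17 comes from our choice of the sets $C$, $F$, and $D$ in Lemma~\ref{lem:small}, and a more elaborate choice may well lower it. However, a different choice of arcs alone will not reach $t=3$ or $t=4$. We balance the factors by means of edges that can be given to either of two colours, so we need an arc of vertices that is missed by two of the $t$ translates of $C$. When $t \le 4$, a suitable rotation of this arc is missed by all the remaining translates. No translate of the starter graph then contains an edge between the two arcs, whereas a dense circulant may have quadratically many such edges. These cases of Conjecture~\ref{conj:new} thus seem to need a new way of moving edges between factors.

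\end{document}
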